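\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{\bf The Bowers-Stephenson conjecture on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bowers and Stephenson conjectured that an inversive distance circle packing is determined by its inversive distances. This holds in Euclidean and hyperbolic background geometry, while on the sphere Ma and Schlenker found pairs of counterexamples. We show that the failure on the sphere is at most one-dimensional, but has unbounded multiplicity. A segregated packing by disks smaller than hemispheres, convex or not, has at most one nontrivial infinitesimal flex. It has none if the triangulation by the centers is regular or has circumradii at most $\pi/4$. On the other hand, for every $N$ there is a triangulation with at most $6N+8$ vertices that carries $N$ inequivalent packings by disjoint disks with the same inversive distances.
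\end{abstract}

\maketitle

\section{Introduction}

The Koebe-Andreev-Thurston theorem \cite{T} describes configurations of circles with prescribed non-obtuse intersection angles, and shows that they are rigid. Bowers-Stephenson \cite{BS} replaced the angles by inversive distances, so that adjacent circles may be disjoint, and conjectured that rigidity persists. We study this conjecture on the unit sphere $\Sp\subset\R^3$.

Let $\mathcal T=\{V,E,F\}$ be a simplicial triangulation of the sphere with $n$ vertices, so that $|E|=3n-6$. A weight is a map $I:E\to\R$. The inversive distance of two disks with centers $p_i,p_j\in\Sp$ and radii $r_i,r_j$ is
\begin{equation}\label{inv}
I(D_i,D_j)=\frac{\cos r_i\cos r_j-p_i\cdot p_j}{\sin r_i\sin r_j}.
\end{equation}

\begin{definition}\label{def}
A spherical inversive distance circle packing for $(\mathcal T,I)$, or briefly a packing, is a family of disks $D_i$, $i\in V$, with centers $p_i\in\Sp$ and radii $r_i\in(0,\pi/2)$ such that
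\begin{description}
\item[(1)] $I(D_i,D_j)=I_{ij}$ for every edge $\{ij\}$;
\item[(2)] the vectors $p_i,p_j,p_k$ are linearly independent for every face $\{ijk\}$, and the spherical triangles that they span form a geodesic triangulation of $\Sp$ isomorphic to $\mathcal T$.
\end{description}
The packing is segregated if $I(D_i,D_j)\ge0$ for all $i\neq j$.
\end{definition}

The term segregated is taken from \cite{BB}. It means that no two disks overlap by more than a right angle, and it covers all packings by disks with disjoint interiors.

Two packings are \emph{equivalent} if they differ by a M\"obius or anti-M\"obius transformation. An \emph{infinitesimal flex} is a variation of the centers and radii that preserves the inversive distances on the edges to first order. It is \emph{trivial} if it comes from the M\"obius group. A packing is \emph{infinitesimally rigid} if all its infinitesimal flexes are trivial, and \emph{locally rigid} if all nearby packings for $(\mathcal T,I)$ are equivalent to it.

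In Euclidean and hyperbolic background geometry the conjecture was settled by Guo \cite{Guo} and Luo \cite{L} for $I\ge 0$, and by Xu \cite{X1,X2} for $I>-1$ under a structure condition. All of these proofs rest on the semi-definiteness of the Jacobian matrix of the discrete curvature. On the sphere this matrix may be indefinite, and the conjecture is false. Ma-Schlenker \cite{MS} constructed two inequivalent packings with the same weight, and Bowers-Bowers \cite{BB} found many more such pairs. Rigidity is known for convex packings under various additional hypotheses \cite{Bo,BBL,BBP}, and infinitesimal rigidity is known for generic configurations \cite{BBP2}.

These results leave open how badly the conjecture fails for general packings. We first show that, whatever the size of the triangulation, only one eigenvalue of the Jacobian matrix is in doubt. If the radii vary and $I$ is fixed, then (\ref{inv}) defines edge lengths $l_{ij}$ through $\cos l_{ij}=p_i\cdot p_j$, and hence a spherical cone metric. Let $K_i$ be $2\pi$ minus its cone angle at $i$, and put
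$$u_i=\ln\tan\frac{r_i}{2},\qquad \Lambda=\Big(\frac{\partial K_i}{\partial u_j}\Big)_{i,j\in V}.$$

\begin{theorem}\label{thm1}
At a segregated packing, $\Lambda$ is symmetric, with at least $n-4$ positive eigenvalues and at least three zero eigenvalues. The space of infinitesimal flexes modulo trivial ones has dimension at most one. Either the packing is locally rigid, or the nearby packings for $(\mathcal T,I)$ form a single real analytic arc up to M\"obius transformations.
\end{theorem}

The remaining eigenvalue can often be decided from the centers alone. We call a geodesic triangulation \emph{regular} if it refines the radial projection of the boundary of a convex polytope that contains the origin in its interior. For example, a Delaunay triangulation of the centers is regular, and so is the triangulation of a convex packing.

\begin{theorem}\label{thm2}
Suppose that the geodesic triangulation of a segregated packing is regular, or that all its triangles have circumradius at most $\pi/4$. Then the packing is infinitesimally rigid and locally rigid.
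\end{theorem}

Theorem \ref{thm1} and the known examples suggest that a weight might have at most two packings. In fact there is no bound independent of the triangulation.

\begin{theorem}\label{thm3}
For every $N\ge1$ there is a triangulation $\mathcal T$ with at most $6N+8$ vertices and the following properties.
\begin{description}
\item[(1)] For every $I$ in a nonempty open set of weights, $(\mathcal T,I)$ has at least $N$ pairwise inequivalent packings. They consist of pairwise disjoint disks and are infinitesimally rigid.
\item[(2)] Some packing by pairwise disjoint disks has an analytic deformation, nontrivial to first order, that preserves the inversive distances on all edges to order $N$.
\end{description}
\end{theorem}

The proofs in \cite{Guo,L,X1,X2} treat one triangle at a time. Our proof of Theorems \ref{thm1} and \ref{thm2} is global and has three steps. First we express $\Lambda$ through piecewise linear functions. Next we show that $-\Lambda$ is exactly the restriction to these functions of the mixed volume form of a \emph{smooth convex} body, even when the packing is not convex. Finally we apply Hilbert's spectral form of Minkowski's inequality.

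The link between such Jacobians and mixed volumes is due to Bobenko-Izmestiev \cite{BI} and Izmestiev \cite{I}, who used it for convex polyhedra. The closest non-convex results are those of Schlenker \cite{S} and Izmestiev-Schlenker \cite{IS} on polyhedra with vertices in convex position. If the polyhedron of Remark \ref{polyhedra} is weakly codecomposable in their sense, the bound on infinitesimal flexes can also be deduced from the signature theorem of \cite{IS}. We need no such hypothesis.

For Theorem \ref{thm3} we start, as in \cite{MS}, from a twisted octahedron. We shrink two opposite faces towards the poles, so that rotating one against the other is almost a flex. We then insert thin quadrilaterals along one edge. Each of them adds an explicit function to the obstruction, and positive combinations of these functions cancel the obstruction to any order.

We do not decide whether the arc in Theorem \ref{thm1} ever occurs. It does occur if hemispheres are admitted as disks, see Remark \ref{sharp}.

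Section \ref{sec2} contains the proofs of Theorems \ref{thm1} and \ref{thm2}. Section \ref{sec3} contains the proof of Theorem \ref{thm3}.

\section{Rigidity of spherical inversive distance circle packing}\label{sec2}

\subsection{The Jacobian matrix of the discrete curvature}

Fix a packing and set $c_i=\cos r_i$. We identify $h\in\R^V$ with the continuous function on $\Sp$ given on each triangle $T=\{ijk\}$ by $h(p)=Z_T\cdot p$, where $Z_T\in\R^3$ is determined by the values $h_i,h_j,h_k$ at the vertices. We call $h$ \emph{linear} if $Z_T$ does not depend on $T$. The linear functions form a three-dimensional subspace of $\R^V$.

Let $t_{ij}$ be the unit tangent vector of the edge $\{ij\}$ at $p_i$. The derivative of $h$ in the direction $t_{ij}$ is
$$h_{ij}=\frac{h_j-h_i\cos l_{ij}}{\sin l_{ij}}.$$
Let $T,T'$ be the triangles at $\{ij\}$, and let $\nu$ be the unit normal of the edge pointing into $T$. Since $Z_T-Z_{T'}$ is orthogonal to $p_i$ and $p_j$, we can write
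$$Z_T-Z_{T'}=L_{ij}(h)\,\nu .$$
Thus $L_{ij}(h)$ is the sum of the two inward normal derivatives of $h$ along the edge. Summing these differences around $p_i$ gives $\sum_jL_{ij}(h)\,p_i\times t_{ij}=0$, so
\begin{equation}\label{closing}
\sum_{j\sim i}L_{ij}(h)\,t_{ij}=0 .
\end{equation}

The following lemma is a form of the known formulas for the variation of angles, compare \cite{GT,I}.

\begin{lemma}\label{jacobian}
For $h,k\in\R^V$ we have $(\Lambda h)_i=-\sum_{j\sim i}c_{ij}L_{ij}(h)$ and
\begin{equation}\label{form}
k^{T}\Lambda h=-\sum_{i\in V}c_i\sum_{j\sim i}k_{ij}L_{ij}(h).
\end{equation}
In particular, the linear functions lie in $\ker\Lambda$.
\end{lemma}

\begin{proof}
Consider the variation $\delta u=h$, that is, $\delta r_i=h_i\sin r_i$. By (\ref{inv}),
$$\delta\cos l_{ij}=(c_i\cos l_{ij}-c_j)h_i+(c_j\cos l_{ij}-c_i)h_j .$$
On a single triangle $T$, these changes of length are produced by the motion $\delta p_i=c_i(h_ip_i-Z_T)$ of its vertices.

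Let $\nu$ be the inward normal of the side $\{ij\}$, and let $y(s)$ be the normal displacement of this side at distance $s$ from $p_i$. Then $y''+y=0$, $y(0)=-c_iZ_T\cdot\nu$ and $y(l_{ij})=-c_jZ_T\cdot\nu$. Relative to parallel transport, the side therefore turns inward at $p_i$ with angular velocity $y'(0)=-c_{ij}Z_T\cdot\nu$. So it contributes $c_{ij}Z_T\cdot\nu$ to the variation of the angle of $T$ at $p_i$. Summing over the triangles at $p_i$ gives the first formula. The second follows from the identity $k_ic_{ij}+k_jc_{ji}=c_ik_{ij}+c_jk_{ji}$.
\end{proof}

\subsection{Signature of the Jacobian matrix}

For $f\in C^\infty(\Sp)$, set
$$W_f=\nabla^2f+f\,\mathrm{Id},\qquad W_f^*=(\tr W_f)\,\mathrm{Id}-W_f .$$
It is classical that $W_f^*$ is divergence free, and that $W_f=0$ exactly when $f$ is linear. Let $\mathcal G$ be the convex set of smooth functions $G$ with $G>0$ and $W_G>0$. These are the support functions of the smooth, positively curved convex bodies with the origin in their interior. For $G\in\mathcal G$ and $h,k\in H^1(\Sp)$, define
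$$\mathcal E_G(h,k)=\int_{\Sp}\Big((\tr W_G^*)\,hk-\langle W_G^*\nabla h,\nabla k\rangle\Big).$$

\begin{theorem}[Hilbert \cite{H}]\label{hilbert}
Let $G\in\mathcal G$ and $h\in H^1(\Sp)$. If $\mathcal E_G(h,G)=0$, then $\mathcal E_G(h,h)\le0$, with equality only if $h$ is linear.
\end{theorem}

\begin{proof}
We recall the short argument of Shenfeld-van Handel \cite{SvH}. Put
$$\mathcal Lh=\frac{G\,\tr(W_G^*W_h)}{2\det W_G},\qquad d\mu=\frac{2\det W_G}{G}\,dA .$$
Then $\mathcal L$ is elliptic and self-adjoint on $L^2(\mu)$, and its form is $\mathcal E_G$. Since $\mathcal LG=G>0$, its largest eigenvalue is $1$ and is simple.

For smooth $h$, the identity $\tr(W_G^*W_h)=\tr(W_h^*W_G)$ and integration by parts give $\mathcal E_G(h,h)=2\int G\det W_h$. Since $W_G>0$, we have $\tr(W_G^*W_h)^2\ge4\det W_G\det W_h$. Hence $\|\mathcal Lh\|^2_{L^2(\mu)}\ge\mathcal E_G(h,h)$. Every eigenvalue thus satisfies $\lambda^2\ge\lambda$, so all eigenvalues other than $1$ are nonpositive.

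If $\mathcal Lh=0$, then $\det W_h\le0$, with equality only where $W_h=0$. As $\int G\det W_h=0$, the function $h$ is linear.
\end{proof}

We call a packing \emph{weakly convex} if each of the points $y_i=p_i/c_i$ lies outside the convex hull of the others. A segregated packing is weakly convex, because $I(D_i,D_j)\ge0$ means $y_i\cdot y_j\le1$, while $y_i\cdot y_i>1$. Only weak convexity is used in the rest of this section.

\begin{lemma}\label{interp}
For a weakly convex packing there is $G\in\mathcal G$ with $G(p_i)=c_i$ for all $i\in V$.
\end{lemma}

\begin{proof}
Let $c'$ be close to $c$. All the points $p_i/c_i'$ are vertices of their convex hull, and by Definition \ref{def} this hull contains the origin in its interior. The support function of its polar body takes the value $c_i'$ at $p_i$, and is a uniform limit of elements of $\mathcal G$, see \cite[Section 3.4]{Sch}. So the closure of the convex set $\{(G(p_i))_{i\in V}: G\in\mathcal G\}$ contains a neighborhood of $c$. A convex subset of $\R^V$ has the same interior as its closure, so this set contains $c$.
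\end{proof}

\begin{proposition}\label{exact}
If $G\in\mathcal G$ and $G(p_i)=c_i$ for all $i$, then $k^T\Lambda h=-\mathcal E_G(h,k)$ for all $h,k\in\R^V$.
\end{proposition}

\begin{proof}
On each triangle $\nabla^2h=-h\,\mathrm{Id}$, so the integrand of $\mathcal E_G(h,k)$ equals $-\operatorname{div}(kW_G^*\nabla h)$. Apply the divergence theorem on every triangle. The gradient of $h$ jumps by $L_{ij}(h)\nu$ across the edge $\{ij\}$. Along this edge $\langle W_G^*\nu,\nu\rangle=G''+G$, where primes denote derivatives in arc length. Therefore
$$\mathcal E_G(h,k)=\sum_{\{ij\}\in E}L_{ij}(h)\int_{\{ij\}}k\,(G''+G)\,ds .$$
Since $k''+k=0$ along each edge, two integrations by parts give
$$\mathcal E_G(h,k)=\sum_{i\in V}\sum_{j\sim i}L_{ij}(h)\big(G(p_i)k_{ij}-k_i\nabla G(p_i)\cdot t_{ij}\big).$$
The terms with $\nabla G$ cancel by (\ref{closing}). Now compare with (\ref{form}).
\end{proof}

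\subsection{Proof of the rigidity theorems}

\begin{proof}[Proof of Theorem \ref{thm1}]
Take $G$ from Lemma \ref{interp}. By Proposition \ref{exact}, $\Lambda$ is symmetric. The subspace $\{h\in\R^V:\mathcal E_G(h,G)=0\}$ has dimension at least $n-1$ and contains the linear functions. By Theorem \ref{hilbert}, $\Lambda$ is positive definite on any complement of the linear functions in this subspace. This gives $n-4$ positive eigenvalues, and Lemma \ref{jacobian} gives three zero eigenvalues. In particular $\dim\ker\Lambda\le4$.

When the centers move on $\Sp$, the cone angles remain $2\pi$. So every infinitesimal flex has $\delta u\in\ker\Lambda$. If $\delta u=0$, all edge lengths are stationary. The flex is then an infinitesimal rotation on each triangle, and these rotations agree across the edges. Hence the space of infinitesimal flexes has dimension at most $3+\dim\ker\Lambda$. The trivial flexes form a six-dimensional space, since the rotations have $\delta u=0$ and the Lorentz boosts yield all linear functions as $\delta u$. Therefore
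\begin{equation}\label{flexdim}
\dim\big(\text{flexes}/\text{trivial flexes}\big)\le\dim\ker\Lambda-3\le1 .
\end{equation}

Let $\Sigma$ be an analytic submanifold of dimension $3n-6$ in the space of centers and radii, passing through the packing and transverse to its M\"obius orbit. Every nearby packing is equivalent to one in $\Sigma$. By (\ref{flexdim}), the $3n-6$ equations $I(D_i,D_j)=I_{ij}$ have rank at least $3n-7$ on $\Sigma$ at the packing. If the rank is $3n-6$, the solution is isolated. Otherwise $3n-7$ of the equations define an analytic arc. On this arc the last equation either has an isolated solution at the packing or holds identically.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
It suffices to find $h\in\R^V$ with $h^T\Lambda h<0$. Then $\dim\ker\Lambda=3$, and both conclusions follow from the previous proof.

Suppose that the triangulation refines the radial projection of $\partial\Pi$ for a convex polytope $\Pi$, and let $h$ be the gauge function of $\Pi$. It is convex on $\R^3$ and linear over each triangle, so $L_{ij}(h)\ge0$. Fix a vertex $i$. By (\ref{closing}), the sum $\sum_jh_{ij}L_{ij}(h)$ does not change if we subtract a linear function from $h$. After subtracting one that supports $h$ at $p_i$, we have $h_i=0$ and $h_{ij}\ge0$. So the sum is nonnegative. If $p_i$ points to a vertex of $\Pi$, we can arrange that all $h_{ij}>0$. In that case $h$ is not linear near $p_i$, so some $L_{ij}(h)$ is positive and the sum is positive. Thus $h^T\Lambda h<0$ by (\ref{form}).

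Suppose now that all circumradii are at most $\pi/4$, and take $h_i=1$ for all $i$. On a triangle with circumradius $R$ we have $h=\cos d/\cos R$, where $d\le R$ is the distance to the circumcenter. So $|\nabla h|=h\tan d\le h$. The largest eigenvalue of $W_G^*$ is smaller than its trace, so the integrand of $\mathcal E_G(h,h)$ is positive. Proposition \ref{exact} gives $h^T\Lambda h<0$.
\end{proof}

\begin{remark}\label{polyhedra}
Represent $D_i$ by the unit spacelike vector $X_i=\cot r_i\,(y_i,1)\in\R^{3,1}$. Its variations are the vectors $\delta X_i=\cot r_i\,(q_i,q_i\cdot y_i)$ with $q_i\in\R^3$, and they satisfy
$$\delta I(D_i,D_j)=\cot r_i\cot r_j\,(q_i-q_j)\cdot(y_i-y_j).$$
This is the infinitesimal Pogorelov map. It identifies the infinitesimal flexes of the packing with those of the Euclidean polyhedron with vertices $y_i$. Hence a triangulated polyhedron in $\R^3$ that is strictly star-shaped and has its vertices in strictly convex position has at most one nontrivial infinitesimal flex. It has none if its radial projection is regular.
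\end{remark}

\begin{remark}\label{sharp}
The bound in Theorem \ref{thm1} is attained by the infinitesimally flexible Sch\"onhardt octahedron used in \cite{MS}, placed with its vertices just outside $\Sp$.

The restriction $r_i<\pi/2$ cannot be dropped from Theorem \ref{thm2}. Take three hemispheres centered at equally spaced points of the equator, and two small disks centered at the poles. The inversive distances on the edges of this bipyramid are $1/2$ and $0$, whatever the radii of the polar disks. The inversive distance between the polar disks varies, so there is a continuum of inequivalent configurations.
\end{remark}

\section{Non-uniqueness of spherical inversive distance circle packing}\label{sec3}

For $z,z'\in\C$ we write $\langle z,z'\rangle=\Re(\bar zz')$ and $z\times z'=\Im(\bar zz')$. We denote the open upper half-plane by $\C_+$. In this section $i=\sqrt{-1}$ and $N\geq 1$ is fixed. For a germ $f$ at $0\in\R$, set
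$$J(f)=\big(f'(0),\dots,f^{(N)}(0)\big)\in\R^N .$$

\subsection{A cone of jets}

For $x\in\C$, let
$$P_x(\varphi)=\langle x,e^{i\varphi}-1\rangle=\Re x\,(\cos\varphi-1)+\Im x\,\sin\varphi .$$
For $x,y\in\C_+$, the equation
\begin{equation}\label{chi}
P_x(\chi)+P_y(\chi-\varphi)=0
\end{equation}
defines an analytic germ $\chi=\chi_{x,y}(\varphi)$ with $\chi(0)=0$. Put
$$g_{x,y}(\varphi)=P_x(\chi_{x,y}(\varphi)).$$
Then $g_{tx,ty}=t\,g_{x,y}$ for $t>0$. This function will be the contribution of one thin quadrilateral.

\begin{lemma}\label{cone}
For every $\zeta\in\C_+$ there are $m\le2N$ and $\xi_1,\eta_1,\dots,\xi_m,\eta_m\in\C_+$ such that the vectors $J(g_{\xi_j,\eta_j})$ span $\R^N$ and their sum is $J(P_\zeta)$.
\end{lemma}

\begin{proof}
We first show that $J(P_\zeta)$ is an interior point of the convex cone generated by all $J(g_{x,y})$. If not, there is a nonzero functional $\Theta(f)=\sum_{k=1}^N\lambda_kf^{(k)}(0)$ with
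$$\Theta(P_\zeta)\le0\le\Theta(g_{x,y})\qquad\text{for all }x,y\in\C_+ .$$

Fix $x\in\C_+$ and a real number $\kappa\ne0$. For $\delta>0$, take $y=-\kappa\delta^{-2}+i\delta^{-1}$ and write $\chi=\varphi+\delta\psi$. Then (\ref{chi}) becomes
$$P_x(\varphi+\delta\psi)+\psi+\tfrac12\kappa\psi^2+O(\delta^2)=0,$$
and the left side is analytic at $\delta=0$. So $\psi$ is analytic in $(\varphi,\delta)$ near $(0,0)$. At $\delta=0$ it equals $(\sqrt U-1)/\kappa$, where $U=1-2\kappa P_x$. Consequently
\begin{equation}\label{expansion}
g_{x,y}=P_x-\delta\Big(\frac{P_x'}{\kappa}+\frac{(U^{3/2})'}{3\kappa^2}\Big)+O(\delta^2),
\end{equation}
and the expansion may be differentiated in $\varphi$.

Letting $\delta\to0$ gives $\Theta(P_x)\ge0$ on $\C_+$. This is a real linear function of $x$ that is nonpositive at $\zeta\in\C_+$, so it vanishes identically. Thus $\Theta(\cos)=\Theta(\sin)=0$. The term of order $\delta$ in (\ref{expansion}) now gives
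\begin{equation}\label{ineq}
\Theta\big((U^{3/2})'\big)\le0\qquad\text{for }\ U=1+\alpha\sin\varphi+\beta(1-\cos\varphi).
\end{equation}
This holds for all $\alpha\neq0$ and all $\beta$, and by continuity also for $\alpha=0$.

The polynomial $\sum_k\lambda_kz^k$ vanishes at $0$ and $\pm i$, so its degree $d$ is at least $3$. If $d=3$, then $\Theta(f')=\lambda_3(f^{(4)}+f'')(0)$. For $(\alpha,\beta)=(s,0)$ and $(0,s)$, the left side of (\ref{ineq}) is then $-\frac94\lambda_3s^2+O(s^3)$ and $\frac94\lambda_3s^2+O(s^3)$ respectively. This is a contradiction.

If $d\ge4$, take $s\in(-1,1)$, $\alpha=-2sR$ and $\beta=2R^2$. As $R\to\infty$, $U(z/R)$ converges with all derivatives to $q(z)=1-2sz+z^2$. A direct calculation gives
$$(q^{3/2})^{(4)}=9(1-s^2)^2q^{-5/2}=9(1-s^2)^2\sum_{k\ge0}C_k^{5/2}(s)z^k,$$
where the $C_k^{5/2}$ are the Gegenbauer polynomials. Divide (\ref{ineq}) by $R^{d+1}$ and let $R\to\infty$. We obtain $\lambda_dC^{5/2}_{d-3}(s)\le0$ on $(-1,1)$. But $C^{5/2}_{d-3}$ is a nonzero polynomial that is orthogonal to the constants for the weight $(1-s^2)^2$, so it changes sign. This is again a contradiction.

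So $J(P_\zeta)$ is an interior point. Equivalently, $-J(P_\zeta)$ and the $J(g_{x,y})$ positively span $\R^N$. By Steinitz's theorem \cite{D}, a set that positively spans $\R^N$ has a subset with at most $2N$ elements that does so. Hence $J(P_\zeta)$ is interior to the cone generated by at most $2N$ of the $J(g_{x,y})$. These span $\R^N$, and $J(P_\zeta)$ is a combination of them with strictly positive coefficients. We absorb the coefficients using $g_{tx,ty}=t\,g_{x,y}$.
\end{proof}

From now on $m$, $\xi_j$ and $\eta_j$ are given by Lemma \ref{cone} for $\zeta=47+4i$.

\subsection{The triangulation and a family of geodesic realizations}

The triangulation $\mathcal T$ has vertices $o$, $o'$, $A_j,B_j$ for $j\in\mathbb Z/(m+3)$, and $C_1,\dots,C_m$. So $n=3m+8\le6N+8$. Its faces, coherently oriented, are
\begin{align*}
&\{oA_{j-1}A_j\},\ \{o'B_jB_{j-1}\}&&\text{for all }j,\\
&\{A_{j-1}B_{j-1}C_j\},\ \{B_{j-1}B_jC_j\},\ \{B_jA_jC_j\},\ \{A_jA_{j-1}C_j\}&&\text{for }1\le j\le m,\\
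&\{A_jA_{j-1}B_{j-1}\},\ \{A_jB_{j-1}B_j\}&&\text{for }m+1\le j\le m+3 .
\end{align*}
This is a prism over an $(m+3)$-gon. The two bases and $m$ of the sides are coned off, and the other three sides are cut by diagonals.

A nonzero vector $s=(z_1,z_2)\in\C^2$ determines the point
$$p(s)=|s|^{-2}\big(2z_1\bar z_2,\ |z_2|^2-|z_1|^2\big)\in\Sp\subset\C\times\R .$$
For $\eps>0$ and $a_j,b_j,v_j\in\C$, we place the vertices by
\begin{gather*}
s(o)=(0,1),\qquad s(o')=(1,0),\\
s(A_j)=(\eps a_j,1),\qquad s(B_j)=(1,\eps\bar b_j),\qquad s(C_j)=(v_j,1).
\end{gather*}
Each vertex also carries a real number $w$, which will determine its radius. We fix $a_0=3$, write $b_0=|b_0|e^{i\varphi}$, and for $1\le j\le m$ we set
\begin{equation*}
\begin{aligned}
a_j&=a_{j-1}+\eps x_j,&\qquad w(A_j)&=w(A_{j-1})+\eps^2\sigma_j,\\
b_j&=b_{j-1}+\eps y_j,&w(B_j)&=w(B_{j-1})+\eps^2\sigma_j' .
\end{aligned}
\end{equation*}
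For given $\eps$, a configuration is thus described by $\varphi$ and a vector $Y\in\R^{9m+17}$. The entries of $Y$ are
\begin{itemize}
\item $17$ real \emph{base coordinates}, namely $|b_0|$, $a_{m+1}$, $a_{m+2}$, $b_{m+1}$, $b_{m+2}$, and the values of $w$ at $o,o'$ and at $A_j,B_j$ for $j=0,m+1,m+2$;
\item for each $1\le j\le m$, the $9$ real coordinates $x_j,y_j,v_j,w(C_j),\sigma_j,\sigma_j'$.
\end{itemize}

For $t\in\R^m$ near $\mathbf 1=(1,\dots,1)$, we define a reference configuration by $\varphi=0$ and $Y=Y^*(\eps,t)$, where $Y^*$ has all $w$, $\sigma_j$ and $\sigma_j'$ equal to zero, and
\begin{equation}\label{reference}
\begin{gathered}
(a_0,a_{m+1},a_{m+2})=(3,\,-3+i,\,-1-3i),\\
(b_0,b_{m+1},b_{m+2})=(3,\,-1+3i,\,-3-i),\\
x_j=t_j\xi_j,\qquad y_j=t_j\eta_j,\qquad v_j=\exp\big(i\eps(\mu_{j-1}+\mu_j)/12\big).
\end{gathered}
\end{equation}
Here $\mu_j=\sum_{k=1}^j\Im(x_k+y_k)$ and $\mu_0=0$. Note that $Y^*$ is analytic in $(\eps,t)$, also at $\eps=0$.

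\begin{lemma}\label{admissible}
For $t$ near $\mathbf 1$ and small $\eps>0$, the reference configuration gives a geodesic triangulation of $\Sp$.
\end{lemma}

\begin{proof}
We first check that the determinant of the three unit vectors of each oriented face is positive.

For the faces at $o$ and $o'$, the determinant is a positive multiple of $a_{j-1}\times a_j$ or $b_{j-1}\times b_j$. For $j\le m$ these are $3\eps\Im x_j+O(\eps^2)$ and $3\eps\Im y_j+O(\eps^2)$. For the other three indices they tend to $3,10,9$ and $9,10,3$.

For the four faces at $C_j$, in the order listed, the determinants are
$$\eps^2\Im(x_j+y_j),\quad 2\eps^2\Im y_j,\quad \eps^2\Im(x_j+y_j),\quad 2\eps^2\Im x_j,$$
up to errors $O(\eps^3)$.

Each of the six remaining faces has two edges of the form $A_jB_k$. Its determinant is $4\eps^2\,e\times e'+O(\eps^3)$, where $e,e'$ are the limits of $a_j+b_k$ for these two edges. They are consecutive terms of the sequence
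$$6,\quad i,\quad -4+4i,\quad -2,\quad -4-4i,\quad -i,\quad 6 .$$
This sequence turns once counterclockwise around $0$, in steps smaller than $\pi$. So these determinants are positive too.

It follows that the induced map from $\mathcal T$ to $\Sp$ is a branched covering. Its degree is the total area divided by $4\pi$. The area of a positively oriented triangle $p_1p_2p_3$ is
$$2\arg\big(1+p_1\cdot p_2+p_2\cdot p_3+p_3\cdot p_1+i\det(p_1,p_2,p_3)\big).$$
For the last six faces, the real part is $4\eps^2\langle e,e'\rangle+O(\eps^3)$, so the area tends to twice the angle from $e$ to $e'$. For every other face, the real part is at least a positive multiple of $\eps$ and the determinant is $O(\eps^2)$, so the area tends to zero. The total area tends to $4\pi$, and the degree is one.
\end{proof}

\subsection{Reduction to a single equation}

For distinct vertices $X,X'$, define
$$\ell(XX')=\ln|\det(s(X),s(X'))|-w(X)-w(X').$$
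For small $\rho>0$, give $X$ the disk with center $p(s(X))$ and radius $r<\pi/2$ determined by $\sin r=\rho\,e^{2w(X)}|s(X)|^{-2}$. Set
\begin{equation}\label{lrho}
\ell^\rho(XX')=\tfrac12\ln\big(\tfrac12\rho^2I(D_X,D_{X'})\big).
\end{equation}
Since $1-p(s)\cdot p(s')=2|\det(s,s')|^2|s|^{-2}|s'|^{-2}$, formula (\ref{inv}) shows that $\ell^\rho$ extends analytically to $\rho=0$ for fixed $\eps>0$, with $\ell^0=\ell$. In this subsection we work with $\rho=0$.

We replace the $9m+18$ edge functions $\ell$ by combinations that are analytic at $\eps=0$. The determinants that occur have absolute values
$$\eps|a_j|,\quad \eps|a_j-a_{j-1}|,\quad \eps|b_j|,\quad \eps|b_j-b_{j-1}|,$$
$$|1-\eps^2a_j\bar b_k|,\quad |v_j-\eps a_k|,\quad |1-\eps\bar b_kv_j| .$$

First we take $17$ \emph{base functions}. Twelve of them are $\ell-\ln\eps$ on the edges $oA_j$, $A_{j-1}A_j$, $o'B_j$, $B_{j-1}B_j$ for $m+1\le j\le m+3$. The other five are the values of $\ell$ on the edges of the path
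\begin{equation}\label{path}
B_m,\ A_{m+1},\ B_{m+1},\ A_{m+2},\ B_{m+2},\ A_0 .
\end{equation}

Next, for each $1\le j\le m$, we take the nine functions on the left below. Their values at $\eps=0$ are on the right.
\begin{equation}\label{nine}
\begin{array}{l@{\qquad}l}
\ell(A_{j-1}A_j)-2\ln\eps & \ln|x_j|-2w(A_0)\\[2pt]
\eps^{-1}[\ell(oA_j)-\ell(oA_{j-1})] & \Re(x_j/a_0)\\[2pt]
\ell(B_{j-1}B_j)-2\ln\eps & \ln|y_j|-2w(B_0)\\[2pt]
\eps^{-1}[\ell(o'B_j)-\ell(o'B_{j-1})] & \Re(y_j/b_0)\\[2pt]
\ell(B_jC_j) & -w(B_0)-w(C_j)\\[2pt]
\ell(A_jC_j) & \ln|v_j|-w(A_0)-w(C_j)\\[2pt]
\eps^{-2}[\ell(A_{j-1}C_j)-\ell(A_jC_j)] & \Re(x_j/v_j)+\sigma_j\\[2pt]
\eps^{-2}[\ell(B_{j-1}C_j)-\ell(B_jC_j)] & \Re(\bar y_jv_j)+\sigma_j'\\[2pt]
\eps^{-2}[\ell(A_{j-1}B_{j-1})-\ell(A_jB_j)] & \sigma_j+\sigma_j'
\end{array}
\end{equation}
Let $\Phi(Y,\varphi,\eps)\in\R^{9m+17}$ collect all these functions. The last function is
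$$\Psi(Y,\varphi,\eps)=\eps^{-2}\sum_{j=m+1}^{m+3}\big[\ell(A_{j-1}B_{j-1})-\ell(A_jB_{j-1})\big].$$
The terms with $w$ in this sum add up to $w(A_0)-w(A_m)$. So $\Psi$ is also analytic at $\eps=0$, and
\begin{equation}\label{Psi0}
\Psi(Y,\varphi,0)=\sum_{j=m+1}^{m+3}\langle a_j-a_{j-1},b_{j-1}\rangle-\sum_{j=1}^m\sigma_j .
\end{equation}

For $\eps>0$, the vector $(\Phi,\Psi)$ is obtained from the edge functions by an invertible affine map. Indeed, $\Psi$ and the base functions determine $\ell(A_mB_m)$, and then (\ref{nine}) determines $\ell$ on all the remaining edges.

\begin{proposition}\label{reduction}
For $(\varphi,\eps,t)$ near $(0,0,\mathbf 1)$, the system
\begin{equation}\label{system}
\Phi(Y,\varphi,\eps)=\Phi(Y^*(\eps,t),0,\eps)
\end{equation}
has a unique solution $Y(\varphi,\eps,t)$ near $Y^*(0,\mathbf 1)$. This solution is analytic, and $\partial\Phi/\partial Y$ is invertible along it. The function
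$$f(\varphi,\eps,t)=\Psi(Y(\varphi,\eps,t),\varphi,\eps)-\Psi(Y^*(\eps,t),0,\eps)$$
vanishes at $\varphi=0$, and
\begin{equation}\label{limit}
f(\varphi,0,t)=-P_{47+4i}(\varphi)+\sum_{j=1}^mt_j\,g_{\xi_j,\eta_j}(\varphi).
\end{equation}
\end{proposition}

\begin{proof}
We show that $\partial\Phi/\partial Y$ is invertible at $(Y^*(0,\mathbf 1),0,0)$. At $\eps=0$, the vertices $A_m,B_m$ have the same data as $A_0,B_0$, and the base functions involve only the base coordinates. Let $\delta Y$ be in the kernel.

On the path (\ref{path}) we have $\ell(XX')=-w(X)-w(X')$. So there is $\kappa\in\R$ with $\delta w(A_j)=\kappa$ and $\delta w(B_j)=-\kappa$ for $j=0,m+1,m+2$. All sides of the triangle $a_0a_{m+1}a_{m+2}$ then have logarithmic derivative $2\kappa$. Hence its vertices move by $\delta a_j=\lambda a_j+d$, with $\lambda,d\in\C$ and $\Re\lambda=2\kappa$.

The edges at $o$ show that $\Re(d/a_j)$ is the same for these three indices. The three points $1/a_j$ are not collinear, since they positively span $\C$. So $d=0$. Since $\delta a_0=0$, we get $\lambda=0$, $\kappa=0$ and $\delta w(o)=0$. In the same way $\delta b_j=\lambda'b_j$ with $\Re\lambda'=0$. As $\varphi$ is fixed, $\lambda'=0$, and then $\delta w(o')=0$. So all base coordinates are stationary.

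Since $x_j$ and $y_j$ are not real, the first four rows of (\ref{nine}) give $\delta x_j=\delta y_j=0$. The next two give $\delta w(C_j)=\delta|v_j|=0$. By the last three, $\Re(x_j/v_j+\bar y_jv_j)$ is stationary. Its derivative with respect to $\arg v_j$ is $\Im(x_j+y_j)>0$. Hence $\delta v_j=0$, and then $\delta\sigma_j=\delta\sigma_j'=0$. Thus $\delta Y=0$.

The implicit function theorem now gives $Y(\varphi,\eps,t)$. By uniqueness $Y(0,\eps,t)=Y^*(\eps,t)$, so $f$ vanishes at $\varphi=0$.

At $\eps=0$ the solution is explicit. Starting from $Y^*(0,t)$, multiply all $b_j$ and $y_j$ by $e^{i\varphi}$, keep $a_j$, $x_j$ and the coordinates $w$ unchanged, and put
$$v_j=\exp\big(i\chi_{\xi_j,\eta_j}(\varphi)\big),\qquad \sigma_j'=-\sigma_j=t_j\,g_{\xi_j,\eta_j}(\varphi).$$
The base functions do not change. Neither do the functions (\ref{nine}); for the eighth row this is equation (\ref{chi}). Finally, the values (\ref{reference}) give
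\begin{align*}
\sum_{j=m+1}^{m+3}(a_j-a_{j-1})\bar b_{j-1}
&=3(-6+i)+(2-4i)(-1-3i)+(4+3i)(-3+i)\\
&=-47-4i .
\end{align*}
So the first sum in (\ref{Psi0}) equals $-\langle47+4i,e^{i\varphi}\rangle$ along the solution, and (\ref{limit}) follows.
\end{proof}

To tell solutions apart, we use the function
\begin{align*}
H=\eps^{-2}\big[&\ell(A_{m+1}B_{m+2})+\ell(A_{m+2}B_{m+1})\\
&-\ell(A_{m+1}B_{m+1})-\ell(A_{m+2}B_{m+2})\big].
\end{align*}
It is analytic at $\eps=0$. Along the solution at $\eps=0$, it equals
$$\langle a_{m+1}-a_{m+2},\,b_{m+1}-b_{m+2}\rangle=\langle-2+4i,\,e^{i\varphi}(2+4i)\rangle .$$
Therefore
\begin{equation}\label{H}
\frac{dH}{d\varphi}=16\qquad\text{at }\varphi=\eps=0 .
\end{equation}

\subsection{Proof of the non-uniqueness theorem}

\begin{proof}[Proof of Theorem \ref{thm3}]
We choose the small parameters one after another.

By Lemma \ref{cone} and (\ref{limit}), the map $t\mapsto J(f(\cdot,0,t))$ vanishes at $t=\mathbf 1$ and is a submersion there. So we can fix a small $\eps>0$ and a point $t^0$ near $\mathbf 1$ with the following properties.
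\begin{description}
\item[(a)] The map $t\mapsto J(f(\cdot,\eps,t))$ vanishes at $t^0$ and is a submersion there.
\item[(b)] The configuration $Y^*(\eps,t^0)$ gives a geodesic triangulation.
\item[(c)] Along $Y(\varphi,\eps,t^0)$ we have $dH/d\varphi\neq0$ at $\varphi=0$.
\end{description}
Here (b) is Lemma \ref{admissible} and (c) follows from (\ref{H}).

With $\eps$ fixed, replace $\ell$ by $\ell^\rho$ in the definitions of $\Phi$, $\Psi$ and $H$, and on both sides of (\ref{system}). This is an analytic perturbation. Since $\partial\Phi/\partial Y$ is invertible, we again obtain $Y$ and $f$, now analytic in $(\varphi,t,\rho)$, and $f$ still vanishes at $\varphi=0$. By the implicit function theorem, we can fix a small $\rho>0$ and a point $t^1$ near $t^0$ at which (a), (b) and (c) hold. The centers are distinct, so for small $\rho$ the disks are pairwise disjoint. We now omit $\eps$ and $\rho$ from the notation.

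For all $(\varphi,t)$ near $(0,t^1)$, the solution $Y(\varphi,t)$ is a packing by pairwise disjoint disks. By (\ref{lrho}), its weight equals that of $Y(0,t)$ if and only if $f(\varphi,t)=0$. Moreover, $H$ is now a function of four inversive distances, so it is the same for equivalent packings. By (c), it is strictly monotone in $\varphi$ for $(\varphi,t)$ near $(0,t^1)$.

For $t=t^1$, the function $\Phi$ is constant along $Y(\varphi,t^1)$, and $f(\varphi,t^1)=O(\varphi^{N+1})$. So the inversive distances on all edges are constant up to $O(\varphi^{N+1})$. The deformation is nontrivial to first order by (c). This proves (2).

For (1), let $\delta>0$ be small and consider the polynomial
$$Q_\delta(\varphi)=\delta^{1/2}\prod_{k=0}^{N-1}(\varphi-k\delta).$$
By (a), there are $t(\delta)\to t^1$ with $J(f(\cdot,t(\delta)))=J(Q_\delta)$. Both functions vanish at $0$, and $Q_\delta$ has degree $N$. The derivatives of $f$ of order $N+1$ are bounded near $(0,t^1)$, so Taylor's formula gives
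$$\delta^{-N-1/2}f(\delta z,t(\delta))=\prod_{k=0}^{N-1}(z-k)+O(\delta^{1/2})\qquad\text{in }C^1([-1,N]).$$
For small $\delta$, the function $f(\cdot,t(\delta))$ therefore has $N$ simple zeros in $[-\delta,N\delta]$. They give $N$ packings with the same weight. These are pairwise inequivalent, because $H$ takes different values on them.

At a simple zero of $f$, the Jacobian matrix of $(\Phi,\Psi)$ with respect to $(Y,\varphi)$ is invertible. So the map from the $3n$-dimensional space of centers and radii to the $3n-6$ inversive distances is a submersion at each of the $N$ packings. Its kernel has dimension six, so each packing is infinitesimally rigid. The submersion property also shows that all $N$ packings persist, and remain inequivalent, under every small change of the weight. This proves (1).
\end{proof}

\end{document}
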